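# Memory effects in the parallel dynamics of the asymmetric extremely diluted Ashkin-Teller neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact evolution equations are obtained for the Ashkin-Teller neural network with asymmetric extreme dilution. They involve two-time correlation functions, and the known closed recursion for the overlaps is shown to fail at the second time step. For every four-spin coupling $J$, retrieval is proved to be impossible at loading $\alpha\ge1$ or temperature $T>2$, the latter bound being optimal. At strong coupling the critical loading is at least of order $1/\ln J$, whereas the closed recursion allows at most order $1/J$. The exponent of the retrieval error at small loading is calculated exactly. At zero temperature, up to times doubly exponential in $1/\alpha$, the four-spin coupling improves retrieval for $J\le1/4$ and impairs it for $J\ge0.253$. Weak thermal noise restores the improvement for all $J$.

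**PACS.** 64.60.Cn, 75.10.Hk, 87.10.+e, 02.50.-r

## 1 Introduction

The Ashkin-Teller neural network (ATNN) was proposed in [1,2] as an associative memory for pairs of patterns. Each neuron carries two Ising spins. The spins of one type form a Hopfield network, and a four-spin coupling of strength $J$ ties the two networks together. The relation to four-state Potts networks is discussed in [3].

To our knowledge, the only treatment of its parallel dynamics at extensive loading is that of Bollé and Jongen [4], for asymmetric extreme dilution. Following the solution of the diluted Hopfield model [5], they wrote down a closed recursion for three overlaps. From its fixed points they obtained a capacity-temperature diagram and concluded that the four-spin coupling improves retrieval.

The local fields in this architecture are Gaussian, but they are correlated in time [6]. For the Hopfield model this does not affect the overlap. In the ATNN, however, the new value of a spin depends on the old value of its partner, which was itself produced by earlier fields. Hatchett and Coolen met the same obstacle for graded-response neurons [7]. Related memory effects are known for networks with a self-interaction [8] or with bistable units [9]. In those works the long-time behaviour is explored through assumptions on the stationary state or numerically.

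Here we derive the exact dynamics of the model of [4] and analyse it with estimates that are uniform in time. We find that the recursion of [4] fails at the second step for all $J>0$, all loadings $\alpha>0$ and all temperatures. For the true dynamics we prove the following.

1. The retrieval region lies inside $\alpha<1$, $T\le2$ for every $J$, and the value $2$ cannot be lowered.
2. At $T=0$ the critical loading is at least $(1-o(1))/(2\ln J)$ for $J\to\infty$. The equations of [4] give at most $(1+o(1))/J$.
3. At $T=0$ and small $\alpha$, retrieval from an imperfect input stops on a plateau of doubly exponential duration. We obtain its exact error exponent. The best coupling lies between $0.165$ and $0.167$, and any $J\ge0.253$ does worse than two uncoupled Hopfield networks.
4. At $T$ proportional to $\alpha$ we obtain the exact long-time error exponent for all $J$, for inputs close to the pattern.

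Section 2 fixes the model and the notation. In Section 3 we derive the evolution equations, compare them with those of [4], and prove three estimates. These are applied to the retrieval properties in Section 4. Section 5 contains some concluding remarks.

## 2 The model

Neuron $i=1,\dots,N$ has spins $S_{1,i}=\sigma_i$ and $S_{2,i}=s_i$ in $\{-1,+1\}$, and we put $S_{3,i}=\sigma_is_i$. The pattern components $\psi^\mu_{1,i}=\xi_i^\mu$ and $\psi^\mu_{2,i}=\eta_i^\mu$, $\mu=1,\dots,p$, are independent fair signs. We take linked patterns, $\psi_{3,i}^\mu=\xi_i^\mu\eta_i^\mu$. The local fields are

$$h_i^{(y)}(t)=\frac{J_y}{c}\sum_{j\ne i}c_{ij}\sum_{\mu=1}^p\psi^\mu_{y,i}\psi^\mu_{y,j}S_{y,j}(t),\qquad y=1,2,3, \tag{1}$$

with $J_1=J_2=1$ and $J_3=J\ge0$. The $c_{ij}\in\{0,1\}$ are independent for all ordered pairs and have mean $c/N$.

All spins are updated simultaneously by

$$S_{x,i}(t+1)=\operatorname{sign}\big[h_i^{(x)}(t)+S_{\tilde x,i}(t)h_i^{(3)}(t)+T\zeta_{x,i}(t)\big], \tag{2}$$

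where $\{x,\tilde x\}=\{1,2\}$ and ties are broken by a fair coin. The $\zeta$ are independent, with distribution function $\frac12(1+\tanh\zeta)$. This is the heat-bath rule of [4] at temperature $T=1/\beta$.

The variables $\psi^1_{x,i}S_{x,i}(0)$ are independent of each other and of all other randomness, and have mean $m_{x,0}$. Retrieval of the first pair is measured by

$$m_y(t)=\lim\frac1N\sum_i\psi^1_{y,i}S_{y,i}(t). \tag{3}$$

As in [4], we let first $N\to\infty$ and then $c\to\infty$ with $p/c\to\alpha>0$. All limits in $t$, $\alpha$ or $J$ are taken afterwards. The capacity per coupling used in [4] is $\alpha_{\rm ATNN}=2\alpha/3$.

Below, $\langle\cdot\rangle$ denotes expectation, $z$ a standard Gaussian variable, $Q(r)=\Pr(z>r)$ and $r_+=\max(r,0)$.

## 3 Dynamics

We first reduce the network to a single neuron. We pass to the variables $\psi^1_{y,i}S_{y,i}$ and $\psi^1_{y,i}\psi^\mu_{y,i}$, keeping the old names. The rule (2) retains its form, and all components of the first pair of patterns become $+1$.

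Fix $c$ and a finite time horizon. For $N\to\infty$, the neurons that can influence a given neuron form a tree with Poisson($c$) offspring, with probability tending to one. The trees of two given neurons become disjoint and independent [5,10]. By Chebyshev's inequality, the fraction of neurons following a given path converges in probability to the probability of that path for the root.

On a tree, the bond variables $\xi_i^\mu\xi_j^\mu$ and $\eta_i^\mu\eta_j^\mu$ with $\mu\ge2$ are independent fair signs. The fields on the root are therefore $J_y\phi_y(l)$, with

$$\phi_y(l)=\frac1c\sum_j(1+W_{y,j})S_{y,j}(l). \tag{4}$$

The sum has a Poisson($c$) number of independent terms. Each path $S_j$ has the law of the path of the root, and is independent of $W_j$ because it involves only bonds further down the tree. Moreover $\langle W_y\rangle=0$, $\langle W_yW_{y'}\rangle=(p-1)\delta_{yy'}$ and $\langle|W_y|^3\rangle=O(c^{3/2})$. With $Z_y=\sum_{l\le t}k_y(l)S_y(l)$ we get

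$$\ln\big\langle e^{i\sum_{y,l}k_y(l)\phi_y(l)}\big\rangle=c\big\langle e^{i\sum_y(1+W_y)Z_y/c}-1\big\rangle=\sum_y\Big(i\langle Z_y\rangle-\frac\alpha2\langle Z_y^2\rangle\Big)+o(1). \tag{5}$$

Suppose that the law of the path up to time $t$ converges for $c\to\infty$. By (5), the fields up to time $t$ converge jointly to Gaussian ones. They are independent of the initial spins and of the thermal noise of the root. The path up to time $t+1$ is a function of these variables, continuous off the null sets $\phi_x\pm J\phi_3+T\zeta_x=0$. Hence its law converges too.

By induction, *the empirical distribution of the paths on any finite time interval converges to the law of the process*

$$S_x(t+1)=\operatorname{sign}\big[\phi_x(t)+JS_{\tilde x}(t)\phi_3(t)+T\zeta_x(t)\big],\qquad S_3=S_1S_2, \tag{6}$$

*where $\phi_1,\phi_2,\phi_3$ are Gaussian sequences, independent of each other, of the $\zeta$ and of the initial spins, with*

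$$\langle\phi_y(t)\rangle=m_y(t)=\langle S_y(t)\rangle,\qquad\operatorname{Cov}\big(\phi_y(t),\phi_y(t')\big)=\alpha\langle S_y(t)S_y(t')\rangle. \tag{7}$$

These equations determine all order parameters step by step. For $J=0$ they reduce to those of [5,6]. From now on we take $m_{1,0}=m_{2,0}=m_0$, so that $m_1(t)=m_2(t)\equiv m(t)$.

To compare with [4], put $v_t=J\phi_3(t)$ and $g(h)=\langle\tanh\beta(h+\sqrt\alpha z)\rangle$, which is an error function at $T=0$. The recursion of [4] for $m$ is

$$m^{\rm BJ}(t+1)=\sum_{s=\pm1}\frac{1+sm(t)}2\,\big\langle g(m(t)+sv_t)\big\rangle . \tag{8}$$

It treats the partner spin as independent of the fields, which is correct at $t=0$.

Take $m_0=1$ and consider the second step. The mean of $s(1)$ given $\phi_3$ is $g(1+v_0)$, and $\phi_1$ is independent of the pair $(s(1),\phi_3)$. Thus

$$m(2)-m^{\rm BJ}(2)=\tfrac12\operatorname{Cov}\big(g(1+v_0),\ g(m(1)+v_1)-g(m(1)-v_1)\big). \tag{9}$$

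Both functions in (9) have positive derivatives. By Gaussian integration by parts, their covariance increases strictly with the correlation coefficient of $v_0$ and $v_1$. By (7) this coefficient is $m_3(1)=\langle g(1+v_0)^2\rangle>0$. So *the difference (9) is strictly positive for all $\alpha>0$, $J>0$ and $T\ge0$.*

If the $c_{ij}$ were drawn afresh at every step, the fields at different times would come from disjoint subtrees and would be independent. It is this annealed model that (8) describes.

To control long times, we split the path of the neuron into the two chains $\sigma(0),s(1),\sigma(2),\dots$ and $s(0),\sigma(1),s(2),\dots$ Each obeys

$$X_{l+1}=\operatorname{sign}(u_l+X_lv_l+T\zeta_l), \tag{10}$$

where $u_l$ is alternately $\phi_1(l)$ and $\phi_2(l)$. The Gaussian sequences $u$ and $v$ are independent. The fraction of errors is $\varepsilon(t)=\Pr(X_t=-1)=\frac12(1-m(t))$, and $1-m_y(t)\le4\varepsilon(t)$ for $y=1,2,3$. We need three estimates, none of which requires solving (7).

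**Static fields.** Adjoin to (7) one more time index, at which $S_y=1$. The covariances remain Gram matrices. The corresponding fields $H_1,H_2,H_3$ are independent, with mean $1$ and variance $\alpha$. They are the fields that the neuron would feel in the stored pattern. Given $H$, the $\phi_y$ are still independent Gaussian sequences, with

$$\langle\phi_y(t)|H\rangle=m_y(t)H_y,\qquad\operatorname{Var}(\phi_y(t)|H)=\alpha(1-m_y(t)^2)\le8\alpha\varepsilon(t). \tag{11}$$

The difference $\phi_y(t)-H_y$ has mean $m_y(t)-1$ and variance $2\alpha(1-m_y(t))$. Hence

$$\Pr\big(|\phi_y(t)-H_y|>\delta\big)\le2e^{-\delta^2/(64\alpha\varepsilon(t))}\qquad\text{if }\varepsilon(t)\le\delta/8. \tag{12}$$

**Loss of memory.** Call $l$ a *reset* if $|u_l+T\zeta_l|>|v_l|$, so that $X_{l+1}$ does not depend on $X_l$. Let $\nu_n$ be the supremum, over all windows of $n$ consecutive times, of the probability that a chain has no reset in the window.

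For $T>0$, given the fields, $l$ fails to be a reset with probability at most $\tanh\beta|v_l|$. Hölder's inequality gives $\nu_n\le\langle\tanh^n[\beta J(1+\sqrt\alpha|z|)]\rangle$, which tends to zero.

For $T=0$, let $\alpha\kappa(t)$ be the variance of $\phi_1(t)$ given its past. By (7), $\kappa(t)$ is the squared $L^2$ distance of $\sigma(t)$ from the span of $\sigma(0),\dots,\sigma(t-1)$.

Condition on the initial spins, on $\phi_2$ and $\phi_3$, and on $\phi_1$ before time $t$. This fixes all spins up to time $t$. Let $\phi'$ be a conditionally independent copy of $\phi_1(t)$, and let $\sigma'$ be the value it gives to $\sigma(t+1)$. The mean conditional variance of $\sigma(t+1)$ is a lower bound for $\kappa(t+1)$, so

$$\kappa(t+1)\ge2\Pr(\sigma(t+1)\ne\sigma').$$

Put $L=J(1+2\sqrt\alpha)$ and $B=(L+1)/\sqrt\alpha$. The event $\{|v_{t-1}|\le L,\ |v_t|\le L,\ \phi_2(t-1)>L\}$ has probability at least $Q(B)/2$ and forces $s(t)=1$. It is determined by $\phi_2$ and $\phi_3$, which are independent of $(\phi_1(t),\phi')$. On this event, $\sigma(t+1)\neq\sigma'$ whenever $-v_t$ lies between $\phi_1(t)$ and $\phi'$.

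These two variables have correlation coefficient $1-\kappa(t)$. Two standard Gaussians with correlation $1-\kappa\ge0$ lie on opposite sides of a level $b$ with probability

$$\frac1\pi\int_{1-\kappa}^1\frac{e^{-b^2/(1+r)}}{\sqrt{1-r^2}}\,dr\ge\frac13e^{-b^2}\sqrt\kappa .$$

Here $|b|\le B$, and therefore

$$\kappa(t+1)\ge\rho\sqrt{\kappa(t)},\qquad\rho=\tfrac13Q(B)e^{-B^2}. \tag{13}$$

For $t=0$ the same bound follows from the event $|v_0|\le L$ alone, since $s(0)$ is independent of the fields. As $\kappa(0)=1$, we get $\kappa(t)\ge\rho^2$ for all $t$. The same holds for $\phi_2$.

Given $v$ and the past, $l$ is thus a reset with probability at least $2Q(|v_l|/(\rho\sqrt\alpha))$. By Markov's inequality, $|v_l|\le J(1+r)$ for at least half of the window, except with probability $4Q(r/\sqrt\alpha)$. So for every $r>0$

$$\nu_n\le4Q(r/\sqrt\alpha)+\exp\Big[-nQ\Big(\frac{J(1+r)}{\rho\sqrt\alpha}\Big)\Big].$$

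It follows that $\nu_n\to0$ at all temperatures. Taking $r=3$, we also find a constant $C(J)$ such that, at $T=0$ and for small $\alpha$,

$$\nu_{n_*}\le e^{-2/\alpha},\qquad n_*=\big\lceil\exp(e^{C(J)/\alpha})\big\rceil. \tag{14}$$

**Accumulation of errors.** Let $T=0$. For a window $t_0\le l<t$, consider the event that an error is made at some time and is not corrected afterwards,

$$\mathcal C=\{\text{for some }k\in[t_0,t):\ u_k+v_k\le0,\ \text{and }u_l\le v_l\text{ for all }k<l<t\}.$$

Then

$$\{X_t=-1\}\setminus\mathcal C\ \subset\ \{X_{t_0}=-1\}\cap\{\text{no reset in the window}\}. \tag{15}$$

Indeed, suppose $X_t=-1$. If $X_l=+1$ somewhere in the window, the last such time serves as $k$. If not, any reset serves as $k$.

We bound $\Pr(\mathcal C)$ for arbitrary independent Gaussian sequences $u,v$ which satisfy, throughout the window,

$$\langle u_l\rangle\ge U>0,\quad\langle v_l\rangle\ge V\ge0,\quad\operatorname{Var}u_l\le\Delta_u,\quad\operatorname{Var}u_l+\operatorname{Var}v_l\le\Delta .$$

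Put $\tilde u=u-\langle u\rangle$ and $M_k^\pm=\min_{k\le l<t}(v_l\pm\tilde u_l)$, with $M_t^\pm=\infty$. Both are non-decreasing in $k$. On $\mathcal C$ there is a $k$ with $M_k^+\le-U$ and $M^-_{k+1}\ge U$. We distinguish two cases.

First, let $M_k^->-U/2$. Given $v$, the variables $M_k^+$ and $M_k^-$ have the same mean $\bar M_k$. Let $k_1\le t$ be the smallest index with $\bar M_{k_1}\ge-3U/4$. If $k\ge k_1$, then $M^+_{k_1}\le\bar M_{k_1}-U/4$. If $k<k_1$, then $M^-_{k_1-1}>\bar M_{k_1-1}+U/4$.

A minimum of jointly Gaussian variables with variances at most $\Delta_u$ deviates from its mean by $r$ or more, in a given direction, with probability at most $e^{-r^2/(2\Delta_u)}$ [11]. The first case therefore has probability at most $2e^{-U^2/(32\Delta_u)}$.

Second, let $M_k^-\le-U/2$. Put $D_l=v_l-\tilde u_l+\sqrt\Delta z$, with one independent $z$ for all $l$. The $D_l$ have non-negative covariances, means at least $V$ and variances at most $2\Delta$. The event $-U\le\sqrt\Delta z\le0$ has probability at least $[3(1+\sqrt\Delta/U)]^{-1}$. On it, $D_k\le-U/2$ and $D_l\ge0$ for all $l>k$.

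Because the covariances are non-negative, $\Pr(D_l\ge0\ \forall l>k\,|\,D_k)$ is non-decreasing in $D_k$. Consequently

$$\Pr\big(D_k\le-\tfrac U2,\ D_l\ge0\ \forall l>k\big)\le\Pr\big(D_k\le-\tfrac U2\,\big|\,D_k<0\big)\,\Pr\big(D_k<0,\ D_l\ge0\ \forall l>k\big).$$

The events in the last factor are disjoint for different $k$. The first factor is bounded by means of $Q(a+b)\le e^{-ab-b^2/2}Q(a)$, valid for $a,b\ge0$. Summing over $k$ and adding the first case, we arrive at

$$\Pr(\mathcal C)\le2\exp\Big[-\frac{U^2}{32\Delta_u}\Big]+3\Big(1+\frac{\sqrt\Delta}U\Big)\exp\Big[-\frac{U(4V+U)}{16\Delta}\Big]. \tag{16}$$

This bound depends neither on the length of the window nor on the time correlations of the fields.

## 4 Results

We first delimit the retrieval region in temperature and in loading. We then turn to strong coupling, and finally to the retrieval quality.

**Temperature.** Let $T>0$ and fix the fields. Start a chain at some time from a fair coin. The probability $\pi_l$ of $X_l=+1$ obeys

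$$\pi_{l+1}=\pi_lA_l^++(1-\pi_l)A_l^-,\qquad A_l^\pm=\tfrac12[1+\tanh\beta(u_l\pm v_l)].$$

Put $b_l=A_l^+-A_l^-$, $\Pi_l=\pi_l(1-\pi_l)$ and $\chi_l=(2\beta)^{-1}\sum_k|\partial\pi_l/\partial u_k|$. Since $\partial A_l^\pm/\partial u_l=2\beta A_l^\pm(1-A_l^\pm)$, we have $\chi_{l+1}=|b_l|\chi_l+\Pi_{l+1}-b_l^2\Pi_l$. Equivalently,

$$\chi_{l+1}-\Pi_{l+1}=|b_l|(\chi_l-\Pi_l)+|b_l|(1-|b_l|)\Pi_l .$$

By induction $\chi_l-\Pi_l\le1/4$, and hence $\chi_l\le1/2$. The total absolute response of the mean spin $2\pi_l-1$ to the $u_k$ is thus at most $2\beta$.

Now replace $X_{t-n}$ by a fair coin. This changes $\langle X_t\rangle$ by at most $2\nu_n$. If we also subtract from the $u_k$ their means, $\langle X_t\rangle$ vanishes by symmetry. Therefore

$$|m(t)|\le2\nu_n+2\beta\max_{t-n\le k<t}|m(k)|. \tag{17}$$

Letting $t\to\infty$ and then $n\to\infty$, we conclude that *$m(t)\to0$ for $T>2$, whatever $\alpha$, $J$ and $m_0$.*

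To see that the value $2$ is optimal, let $0<T<2$. Replace the fields at time $t$ by their means. This changes $m(t+1)$ and $m_3(t+1)$ by $O(\beta(1+J)\sqrt\alpha)$, whatever the correlations. In terms of $d=m_3-m^2$, the step becomes

$$m'=bm+(1-b)\Phi(m,m_3),\qquad d'=b^2d,\qquad\Phi(m,m_3)=\frac{\sinh2\beta m}{\cosh2\beta m+e^{-2\beta Jm_3}},$$

where $0\le b\le\tanh\beta J$ if $m_3\ge0$. For $m>0$, $\Phi$ increases in both arguments.

Choose $\bar m\in(0,1)$ with $\tanh2\beta\bar m>\bar m$, and then $J$ so large that $\Phi(\bar m,\bar m^2/2)>\bar m$. The inequalities $m\ge\bar m$ and $|d|\le\bar m^2/2$ are then reproduced with a uniform margin. For small $\alpha$ they are therefore preserved by the true dynamics. Hence $m(t)\ge\bar m$ for all $t$ if $m_0\ge\bar m$.

**Loading.** We compare the neuron with an optimal estimator. This idea is familiar from reconstruction on trees [12,13] and from iterative algorithms [14]. Here the memory of the initial state has to be removed as well.

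Let $R(t)$ be the supremum of $\langle f\rangle^2/\langle f^2\rangle$ over $y$ and over all non-zero finite linear combinations $f$ of the $S_y(l)$ with $l\ge t$. It is non-increasing, and $m_y(t)^2\le R(t)\le1$.

Take independent fair signs $a_1,a_2$ and put $a_3=a_1a_2$. Let $Y$ consist of the $a_y\phi_y(l)$ and the $a_x\zeta_x(l)$ for $t\le l\le t'$. The latter carry no information on the signs.

Let $\sum_lk_lS_y(l)$ be the orthogonal projection of the constant $1$ on the span of these $S_y(l)$. Its squared norm, which we call $\alpha\lambda_y$, is at most $R(t)$. By (7), the sum $\alpha^{-1}\sum_lk_la_y\phi_y(l)$ is a sufficient statistic for $a_y$ from the $y$-th field. It has the law of $\lambda_ya_y+\sqrt{\lambda_y}z_y$, with independent $z_y$.

Adding noise cannot improve an estimate. So the posterior mean $\hat a_y=\langle a_y|Y\rangle$ satisfies $\langle\hat a_y^2\rangle\le F(R(t)/\alpha)$, where $F(\lambda)$ is the value of $\langle\hat a_y^2\rangle$ for $\lambda_1=\lambda_2=\lambda_3=\lambda$.

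Let $f$ involve only times in $[t+n,t']$, and let $\mathcal G$ be the event that both chains have a reset in $[t,t+n)$. This event is determined by $Y$. The rule (6) is invariant under multiplication of $S_y$, $\phi_y$ and $\zeta_x$ by their signs. Hence, on $\mathcal G$, $a_yf$ is a function of $Y$, and

$$\langle f\rangle=\big\langle f\,(a_y\hat a_y1_{\mathcal G}+1_{\mathcal G^c})\big\rangle .$$

The Cauchy-Schwarz inequality gives

$$R(t+n)\le F(R(t)/\alpha)+2\nu_n. \tag{18}$$

Up to scaling, $F$ is the Gaussian recursion of the four-state Potts model [12], for which the Kesten-Stigum bound is sharp at large degree [13]. We need $F(\lambda)<\lambda$ for $\lambda>0$. We claim no novelty for this inequality, but include a short proof.

Put $\tau_y=\tanh(\lambda a_y+\sqrt\lambda z_y)$ and $P=\tau_1\tau_2\tau_3$. The joint law of the $\tau_y$ has density $1+P$ with respect to the product $\langle\cdot\rangle_0$ of their symmetric marginals, and $\hat a_1=(\tau_1+\tau_2\tau_3)/(1+P)$. Using $1/(1+P)\ge1-P$ we find

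$$1-F=\Big\langle\frac{(1-\tau_1^2)(1-\tau_2^2\tau_3^2)}{1+P}\Big\rangle_0\ge(1-r)(1-r^2).$$

Here $r=\langle\tau^2\rangle$, with $\tau=\tanh\Lambda$ and $\Lambda=\lambda+\sqrt\lambda z$. Integration by parts and the symmetry $\langle\tau^{2k-1}\rangle=\langle\tau^{2k}\rangle$ give $dr/d\lambda=1-2r+\langle\tau^4\rangle$.

Define $A>1$ by $Ar=\langle\Lambda^2\rangle$. Since $\tanh\Lambda/\Lambda$ decreases in $|\Lambda|$, there is a $\Lambda_0$ such that $(A\tau^2-\Lambda^2)(A\tau^2+\Lambda^2-2\Lambda_0^2)\le0$ everywhere. Averaging gives $A^2\langle\tau^4\rangle\le\langle\Lambda^4\rangle\le3\langle\Lambda^2\rangle^2$, that is, $\langle\tau^4\rangle\le3r^2$. Consequently

$$\frac d{d\lambda}(r+r^2-r^3)\le(1+2r-3r^2)(1-2r+3r^2)=1-(2r-3r^2)^2,$$

and $F\le r+r^2-r^3<\lambda$.

By continuity of $F$, (18) yields $R(\infty)\le F(R(\infty)/\alpha)$. For $\alpha\ge1$ this forces $R(\infty)=0$. Hence *all three overlaps tend to zero for $\alpha\ge1$, that is $\alpha_{\rm ATNN}\ge2/3$, whatever $J$, $T$ and $m_0$.*

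**Strong coupling.** Let $T=0$ and $0<\delta<1$. We show that, *for all sufficiently large $J$,*

$$\alpha\le\frac1{2(1+2\delta)\ln J}\ \text{ and }\ \varepsilon(0)\le J^{-1-\delta}\quad\Longrightarrow\quad\sup_t\varepsilon(t)\le\bar\varepsilon\equiv2J^{-1-\delta}. \tag{19}$$

Choose $h_0\in(0,1)$ with $(1-h_0)^2(1+2\delta)>1+\delta$. The probability that some $H_y$ is below $h_0$ is at most $3e^{-(1-h_0)^2/(2\alpha)}=o(J^{-1-\delta})$.

Suppose that $\varepsilon(l)\le\bar\varepsilon$ for $l<t$, so that $m_y(l)\ge1/2$. Condition on a value of $H$ with all $H_y\ge h_0$. By (11), the bound (16) applies to the window $[0,t)$ with

$$U=h_0/2,\qquad V=Jh_0/2,\qquad\Delta_u=8\bar\varepsilon,\qquad\Delta=32J^{1-\delta}.$$

It gives $\Pr(\mathcal C|H)=O(\sqrt J\,e^{-{\rm const}\cdot J^\delta})$, uniformly in $t$. By (15), $\varepsilon(t)\le\varepsilon(0)+o(J^{-1-\delta})\le\bar\varepsilon$. This proves (19) by induction.

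Let $\alpha_c(J)$ be the supremum of the loadings at which $\liminf_tm(t)>0$ for some $m_0$, at $T=0$. We have shown that

$$\frac{1-o(1)}{2\ln J}\le\alpha_c(J)\le1\qquad(J\to\infty). \tag{20}$$

In contrast, a fixed point of (8) with $m>0$ at $T=0$ satisfies

$$\frac{1+m}{1-m}=\frac{Q\big((Jm_3-m)/\sqrt\Delta\big)}{Q\big((Jm_3+m)/\sqrt\Delta\big)},\qquad\Delta=\alpha(1+J^2). \tag{21}$$

We take logarithms and use $-Q'(r)/Q(r)\le1+r_+$. This gives $2m\le(2m/\sqrt\Delta)[1+(1+J)/\sqrt\Delta]$, or $\Delta\le\sqrt\Delta+1+J$. So (8) has no retrieval solution beyond $\alpha=(1+o(1))/J$. It underestimates the capacity by a factor at least of order $J/\ln J$.

**Retrieval quality at zero temperature.** We now fix $J$ and let $\alpha\to0$. A quantity has *rate* $E$ if it equals $e^{-(E+o(1))/\alpha}$. For the Hopfield model the rate of $\varepsilon$ is $1/2$. All error rates below are at most $1$, so terms $O(e^{-2/\alpha})$ will be called negligible. The rates of events defined by linear inequalities among $H$, $u_0$ and $v_0$ follow from Laplace's method.

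A neuron can be wrong for two reasons. Its static field may point the wrong way, $H_x+JH_3\le0$. This event has rate

$$E_0(J)=\frac{(1+J)^2}{2(1+J^2)}. \tag{22}$$

Alternatively, an error of the input may survive the first step, $u_0\le v_0$, and then be passed back and forth between the two spins, because $H_1,H_2\le JH_3$. Since $m_3(0)=m_0^2$, (11) shows that this event has rate

$$K=\min_{h_1,h_2\le Jh_3}\Big[\frac12\sum_{y=1}^3(h_y-1)^2+\frac{m_0^2(h_1-Jm_0h_3)_+^2}{2\Sigma}\Big],\qquad\Sigma=1-m_0^2+J^2(1-m_0^4). \tag{23}$$

*Let $0<m_0<1$ and $Jm_0<1$, so that $E\equiv\min(E_0,K)>0$. Then, for every $0<\gamma<E$,*

$$\lim_{\alpha\to0}\,[-\alpha\ln\varepsilon(t)]=\min(E_0,K)\qquad\text{uniformly in }3\le t\le\exp(e^{\gamma/\alpha}). \tag{24}$$

To prove this, note that $\varepsilon(1)\le\Pr(u_0\le|v_0|)$ is exponentially small in $1/\alpha$, since $m_0>Jm_0^2$. So is $\varepsilon(2)\le\varepsilon(1)+\Pr(u_1+v_1\le0)$. Take $\gamma<\gamma'<E$, and assume inductively that $\varepsilon(l)\le e^{-\gamma'/\alpha}$ for $3\le l<t$.

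Fix a small $\delta$ and put $\delta'=(1+J)\delta$. By (12) and a union bound, all fields at times $1\le l<t$ lie within $\delta$ of $H$, except with negligible probability. When they do, $X_t=-1$ requires one of two events. Either $H_x+JH_3\le\delta'$ for some $x$, or $X_1=X_2=X_3=-1$.

The second event implies $H_1,H_2\le JH_3+\delta'$, together with $u_0\le v_0$ or $u_0\le-v_0$. The alternative $u_0\le-v_0$ changes $h_1-Jm_0h_3$ in (23) into $h_1+Jm_0h_3$. For $h_3\ge0$ this cannot lower the bracket. For $h_3<0$ we have $h_1,h_2\le0$, and the bracket is at least $1\ge E_0$. The rate of $\varepsilon(t)$ is therefore at least $E$, up to a term that vanishes with $\delta$. This closes the induction and gives one half of (24).

For the other half, either of the following events forces $X_t=-1$ when the fields lie within $\delta$ of $H$. The second is written for $X_t=\sigma(t)$.

$$\{X_0=-1,\ u_0<v_0,\ H_1,H_2<JH_3-\delta'\},\qquad\{H_1+JH_3<-\delta',\ H_2>J|H_3|+\delta'\}. \tag{25}$$

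For $\delta\to0$ the rate of the first tends to $K$. The rate of the second tends to $E_0$, because the most likely point of $H_1+JH_3\le0$ has $h_2=1$ and $J|h_3|=J|1-J|/(1+J^2)<1$. This completes the proof of (24).

The rate $K$ can be made explicit. Restricting (23) to $h_1=h_2=Jh_3\equiv w$ gives

$$K\le\frac12\Big[3-\frac{(1+2J)^2}{1+(2+\omega)J^2}\Big],\qquad\omega=\frac{m_0^2(1-m_0)^2}{\Sigma}, \tag{26}$$

attained at $w=J(1+2J)/[1+(2+\omega)J^2]$. The Lagrange multipliers of the two constraints are $1-w$ and $1-w-m_0^2(1-m_0)w/\Sigma\ge1-\frac32w$. For $J\le1/2$ we have $w\le2/3$, so both are non-negative. By convexity, (26) is then an equality.

The dependence on the input is weak, since

$$\max(\omega,\omega J^2)\le\max_{0\le m\le1}\frac{m^2(1-m)}{1+m}=\frac{5\sqrt5-11}2<0.0902 .$$

The right-hand side of (26), minus $1/2$, has the sign of $1+2\omega J^2-4J$. Also $E_0>1/2$ for $J>0$. Hence, *for every input covered by (24), the error is exponentially smaller than in the Hopfield model if $0<J\le1/4$, and exponentially larger if $J\ge0.253$.*

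At $J=0.165$ we have $K>0.6612$ and $E=E_0=0.6606\ldots$ Smaller $J$ have smaller $E_0$. For $J\ge0.167$, (26) gives $K<0.6593$. *The best coupling therefore lies in $[0.165,0.167]$.*

By comparison, (8) predicts the rate $E_0$ for every $J<1$, after a number of steps independent of $\alpha$. This prediction tends to $1$ for $J\to1$, where the true rate (24) is below $0.05$.

The case $Jm_0>1$ is worse still. By induction, $v_l>|u_l|$ with probability tending to one at every fixed $l$. Hence $\varepsilon(t)\to\varepsilon(0)$ for $\alpha\to0$ at fixed $t$.

**The end of the plateau.** *Let $T=0$, $m_0>1/2$ and $J\ge0$. With $n_*$ as in (14), and uniformly in $t\ge2n_*$,*

$$\min\Big\{E_0,\ \frac12+\frac{(1-J)_+^2}{2(1+J^2)}\Big\}-o(1)\le-\alpha\ln\varepsilon(t)\le E_0+o(1). \tag{27}$$

As long as $\varepsilon\le1/4$, we have $m\ge1/2$ and $m_3\ge0$. Then (16) applies to the window $[0,t)$ with $U=1/2$, $V=0$, $\Delta_u=\alpha$ and $\Delta=\alpha(1+J^2)$, and $\Pr(\mathcal C)$ is exponentially small. Since $\varepsilon(0)<1/4$, (15) shows by induction that $\varepsilon(t)\le1/4$ for all $t$. Together with (14), it also shows that $\varepsilon(t)$ is exponentially small for $t\ge n_*$.

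Let $t\ge2n_*$. By (12) we may assume that the fields at times $t-2$ and $t-1$ lie within $\delta$ of $H$. The second event in (25) then gives the right-hand inequality in (27).

For the left-hand one, the events $H_x+JH_3\le\delta'$ contribute the rate $E_0$ as $\delta\to0$. Outside them, $X_t=-1$ requires $H_1,H_2\le JH_3+\delta'$, and hence $JH_3>0$.

If in addition $H_1,H_2\ge\delta$, we apply (16) conditionally on $H$ to the window $[t-n_*,t)$. By (11) we may take $U=\delta/2$, $V=0$ and exponentially small variances. By (14) and (15), this part is negligible. There remain the event $\{H_1<\delta,\ H_2\le JH_3+\delta'\}$ and its mirror image. Their rate tends to the second entry of the minimum, which proves (27).

The two bounds coincide for $J\le2-\sqrt3$. For every $J$ the final rate is at least the Hopfield value $1/2$. So when $m_0>1/2$, a plateau with $K<1/2$ does end, at a time with $\ln\ln t$ of exact order $1/\alpha$. The fixed points of [4] do not describe this final state in general. For $J>1$ and $m,m_3\to1$, (21) gives the rate $2J/(1+J^2)$, which violates (27) when $J>2+\sqrt3$.

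**Weak thermal noise.** Finally, let $T=\theta\alpha$, with $\theta>0$ and $J>0$ fixed. Define

$$I(a,b)=\min_r\Big[\frac{(r-a)^2}{2b}+\frac{2r_+}\theta\Big]=\begin{cases}a^2/(2b),&\theta\le2b/a,\\ 2a/\theta-2b/\theta^2,&\theta>2b/a.\end{cases}$$

*There are positive constants $\varepsilon_0$ and $C$, depending only on $J$ and $\theta$, such that $\varepsilon(0)\le\varepsilon_0$ implies*

$$\lim_{\alpha\to0}\,[-\alpha\ln\varepsilon(t)]=E_\theta\equiv\min\{I(1+J,1+J^2),\,I(2,2)\}\qquad\text{uniformly in }t\ge e^{C/\alpha}. \tag{28}$$

If the fields equal $H$, the two steps $\sigma\to s\to\sigma$ of a chain are heat-bath updates for the weight $\exp\beta(H_1\sigma+H_2s+JH_3\sigma s)$. Let $w_-$ and $w_+$ be the probabilities that this double step takes $+1$ to $-1$ and $-1$ to $+1$. Then $G(H)=w_-/(w_-+w_+)$ is the Gibbs probability of $\sigma=-1$.

The three wrong states of the neuron have relative weights $e^{-2\beta Z}$, with $Z=H_1+JH_3$, $H_2+JH_3$ and $H_1+H_2$. By the symmetry between $\sigma$ and $s$, $\langle G\rangle$ equals $\sum_Z\langle\min(1,e^{-2\beta Z})\rangle$ up to bounded factors. Its rate is therefore $E_\theta$.

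Suppose that the fields stay within $\delta\le1$ of $H$. The transition probabilities $w_{\pm,j}$ of the $j$-th double step then differ from $w_\pm$ by a factor at most $\Gamma=e^{4\beta(1+J)\delta}$. The error probability given the fields obeys $q_{j+1}=(1-w_{+,j})q_j+w_{-,j}(1-q_j)$. Iterating, and using $q_n\le1$, we get

$$q_n\le(1-w_+/\Gamma)^nq_0+2\Gamma^2G(H). \tag{29}$$

If $|H_3|>\delta$, all $v_l$ have the same sign. Then $1-w_{+,j}-w_{-,j}$, a product of two factors $b_l$, is non-negative. So $q_{j+1}$ is a convex combination of $q_j$ and $w_{-,j}/(w_{-,j}+w_{+,j})$, and

$$q_n\ge\big[1-(1-w_+/\Gamma)^n\big]\,\Gamma^{-2}G(H). \tag{30}$$

Except with negligible probability, all $|H_y|\le4$. In that case $w_+/\Gamma\ge e^{-C'/\alpha}$ for some $C'(J,\theta)>0$, and $(1-w_+/\Gamma)^n$ is negligible for $n=\lceil e^{2C'/\alpha}\rceil$.

First fix $\delta$ so small that $\Gamma^2\langle G\rangle$ is exponentially small. Choose $\bar\varepsilon\le\delta/8$ with $\delta^2/(64\bar\varepsilon)>2C'+3$. By (12), in any window of at most $2n$ steps on which $\varepsilon\le\bar\varepsilon$, the fields stay within $\delta$ of $H$ except with negligible probability.

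Take $\varepsilon_0=\bar\varepsilon/2$, and note that $\varepsilon(1)\le\varepsilon(0)+o(1)$. For $t<2n$ we apply (29) from time $0$ or $1$, according to the parity of $t$. For $t\ge2n$ we apply it to the last $2n$ steps. By induction, $\varepsilon(t)\le\bar\varepsilon$ for all $t$, and $\varepsilon(t)$ is exponentially small for $t\ge2n$.

For $t\ge4n$ we may therefore use (29) and (30) with any fixed $\delta>0$. We average over $H$, let $\alpha\to0$, and then let $\delta\to0$. By continuity, the restriction $|H_3|>\delta$ does not affect the limiting rate. This proves (28).

For $\theta\le8/5$ we have $E_\theta=E_0(J)$ for all $J$. Thus a temperature of order $\alpha$ releases the trapped errors within an exponential time and attains the rate (22). Every $J>0$ then does better than the Hopfield model, and $J=1$ doubles its rate.

## 5 Concluding remarks

We have derived the exact parallel dynamics of the asymmetric extremely diluted ATNN. The dilution removes the correlations between different neurons, but not those between a spin and the field acting on its partner. The overlaps alone therefore do not obey the recursion of [4], which belongs to a network whose dilution is redrawn at every step.

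The persistence of the noise has two opposite effects. It protects a stored pattern, which raises the capacity at strong coupling from at most order $1/J$ to at least order $1/\ln J$. It also protects errors in the input. At zero temperature and small loading, only a weak four-spin coupling is therefore useful on the plateau, whereas a little thermal noise makes every coupling useful in the long run.

Some questions remain open. We have not determined the full transition line of (6) and (7), nor the order of the transition. The lower bound in (20) has no matching upper bound. The final zero-temperature rate (27) is known exactly only for $J\le2-\sqrt3$.

## References

1. D. Bollé and P. Kozłowski, J. Phys. A: Math. Gen. **31**, 6319 (1998).
2. D. Bollé and P. Kozłowski, J. Phys. A: Math. Gen. **32**, 8577 (1999).
3. D. Bollé and P. Kozłowski, cond-mat/0103585 (2001).
4. D. Bollé and G. Jongen, Eur. Phys. J. B (2000), doi:10.1007/s100510070192; cond-mat/9911349.
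5. B. Derrida, E. Gardner and A. Zippelius, Europhys. Lett. **4**, 167 (1987).
6. A.C.C. Coolen, in *Handbook of Biological Physics*, Vol. 4 (Elsevier, 2001); cond-mat/0006011.
7. J.P.L. Hatchett and A.C.C. Coolen, cond-mat/0404742 (2004).
8. F.L. Metz and W.K. Theumann, arXiv:0805.1839 (2008).
9. M. Stern, H. Sompolinsky and L.F. Abbott, Phys. Rev. E **90**, 062710 (2014).
10. J.P.L. Hatchett, B. Wemmenhove, I. Pérez Castillo, T. Nikoletopoulos, N.S. Skantzos and A.C.C. Coolen, cond-mat/0403172 (2004).
11. M. Ledoux, *The Concentration of Measure Phenomenon* (American Mathematical Society, 2001).
12. A. Sly, Ann. Probab. **39**, 1365 (2011).
13. E. Mossel, A. Sly and Y. Sohn, arXiv:2212.03362 (2022).
14. M. Celentano, A. Montanari and Y. Wu, *The estimation error of general first order methods*, Proceedings of the Conference on Learning Theory (2020).
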